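\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}

\title{An Approximation Scheme for Equitable Core Imputations\\ of the MST Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fairly can the cost or profit of a combinatorial game be divided in polynomial time, if the division must lie in the core? For the minimum spanning tree (MST), max-flow and $b$-matching games, leximin and leximax core imputations are NP-hard to compute. Gangam, Garg, Shahkar and Vazirani therefore optimized over the Owen set, a tractable part of the core. We measure solutions against the entire core.

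Our main result is a polynomial-time approximation scheme for the MST game. For every fixed $\epsilon>0$ we give a linear program of polynomial size that contains the core. Each of its solutions $x$ can be rounded to an imputation $y$ that satisfies every core constraint exactly and has $y_i\ge(1-\epsilon)x_i$ for every agent $i$. This yields approximation schemes for the max-min, leximin and Nash objectives over the core, and an approximate test for core membership. The leximin scheme is combinatorial.

Unless $\mathrm{P}=\mathrm{NP}$, the leximin scheme cannot be made fully polynomial, leximax in the MST game has no $n^{1-\epsilon}$-approximation, and leximin in the other two games has no multiplicative approximation at all.
\end{abstract}

\section{Introduction}

A group of users builds the cheapest network that connects them all to a supplier, and must then split the bill. The \emph{core} consists of the splits under which no subgroup would do better by building its own network. Finding one such split is easy: under Bird's rule, each user pays for the first edge on its path to the supplier \cite{Bird,GH81}. Choosing well among them is much harder, since even recognizing a core imputation is co-NP-complete \cite{FKFH}.

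The choice matters, because a core imputation can treat individuals very unequally. Vazirani \cite{Vaz} proposed selecting the \emph{leximin} or the \emph{leximax} core imputation, and computed both for the assignment game. Gangam, Garg, Shahkar and Vazirani \cite{GGSV} pursued this goal for the MST, max-flow and $b$-matching games. There both problems are NP-hard \cite{GGSV,GTV}, so they optimized over the \emph{Owen set}, the part of the core that arises from optimal dual solutions. Their results do not say how close an efficient algorithm can come to the fairest imputation in the whole core.

We answer this question for leximin in all three games, and for leximax in the MST game. For leximin in the MST game one can come arbitrarily close, without relaxing a single core constraint. This may be unexpected. Searching for a blocking coalition is a prize-collecting Steiner tree problem, and the Steiner tree problem has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$ \cite{CC}.

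\medskip\noindent\textbf{Results and key ideas:}
\begin{enumerate}
\item For the MST game with $n$ agents, we construct an LP relaxation of the core of size $n^{2^{O(1/\epsilon)}}$. Every solution $x$ can be rounded to a core imputation $y\ge(1-\epsilon)x$ (Theorem~\ref{thm:main}). We write the core constraints in terms of the money that flows up a minimum spanning tree, and show that constraints with few terms nearly imply all the others. The rounding shrinks this flow slightly.

\item Consequently, monotone concave objectives can be maximized over the core within a factor $1-\epsilon$. Given an imputation, we can also either find a blocking coalition or certify that no coalition is overcharged by more than a factor $1+\epsilon$ (Corollary~\ref{cor:main}).

\item For leximin we give a combinatorial approximation scheme that uses no LP solver (Theorem~\ref{thm:leximin}). No fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$.

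\item Leximax in the MST game is NP-hard to approximate within $n^{1-\epsilon}$ (Theorem~\ref{thm:leximax}). However, the optimum can be matched if the core constraints are relaxed by a factor $1+\epsilon$ (Corollary~\ref{cor:main}).

\item In the max-flow and $b$-matching games, it is NP-hard to decide whether every core imputation leaves some agent unpaid. So leximin has no multiplicative approximation there (Theorem~\ref{thm:profit}).
\end{enumerate}
We do not settle the approximability of leximax in the last two games.

\subsection{Background information}

The search for the most equal allocation that coalitions will accept goes back to Dutta and Ray \cite{DR}. For MST games, Bird's rule and the folk rule \cite{FTM,BV} select a point of the \emph{irreducible core}. This is the core of the game in which the cost of joining two vertices is lowered to the largest edge cost on the path between them in a minimum spanning tree. Such rules can be far from the most equal core imputation.

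\begin{example}
Take a path of $p$ unit-cost edges starting at the supplier, and attach $p^2$ further agents to its far end at zero cost. The equal split, $1/(p+1)$ each, is in the core. In the irreducible core the attached agents pay at most $1$ in total, so the smallest share is at most $1/p^2$. The ratio is $\Omega(\sqrt n)$.
\end{example}

\section{Related Works}

The Owen set originates in \cite{Owen}. Gangam et al.\ \cite{GGSV} compute its leximin and leximax points, by the ellipsoid method for the MST game and combinatorially for the other two games. They ask for a combinatorial algorithm in the MST case. Our algorithm is combinatorial, but it targets the core and does not compute their imputation. Hardness of exact optimization over the core is due to \cite{GGSV} for the MST and max-flow games, building on \cite{FKFH,Fang}, and to \cite{GTV} for $b$-matching. We know of no earlier constant-factor approximation for the max-min objective over the core of the MST game.

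The closest structural result is due to Granot and Huberman \cite{GH84}: only coalitions whose complement is connected in a minimum spanning tree need to be checked. We reprove this as Lemma~\ref{lem:patch}. There can be exponentially many such coalitions. Dvo\v{r}\'ak, Kakatelis and Knop \cite{DKK} give exact membership tests that are fixed-parameter tractable, for instance in the treewidth or in the number of agents with a nonzero share. Like us, they use a connection to Steiner trees and zero-cost expansions of vertices of high degree. Our scheme restricts neither the graph nor the imputation.

The nucleolus and the least core of MST games are NP-hard to compute \cite{FKK,FKP}. Zou, Lin, Uetz and Walter \cite{ZLUW} study the largest total that can be charged without any proper coalition objecting. They prove NP-hardness and give a $2$-approximation for nonnegative charges. Section~\ref{sec:almost} notes that this problem also has an approximation scheme.

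We borrow two tools from the Steiner tree literature. One is the idea of cutting a binary tree at every $h$-th level, from Borchers and Du \cite{BD}. They cut a tree that is being built, whereas we cut the part of a tree that a coalition abandons, and must charge the loss to the edges that replace it. The other is the dynamic program of Dreyfus and Wagner \cite{DW}.

\section{Preliminaries}

A game consists of a set $N$ of $n$ agents and a value $\val(S)$ for every coalition $S\subseteq N$. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$. As in \cite{GGSV}, shares are nonnegative.

\begin{definition}
An \emph{imputation} is a vector $x\in\R_+^N$ with $x(N)=\val(N)$. It is in the \emph{core} of a cost game if $x(S)\le\val(S)$ for all $S$, and in the \emph{$(1+\epsilon)$-core} if $x(S)\le(1+\epsilon)\val(S)$ for all $S$. It is in the core of a profit game if $x(S)\ge\val(S)$ for all $S$. A coalition whose core constraint fails is \emph{blocking}.
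\end{definition}

\begin{definition}
Write $y\succeq x$ if $y$ is lexicographically at least $x$ after both are sorted in ascending order. For $0<\gamma\le1$, a core imputation $y$ is \emph{$\gamma$-approximately leximin} if $y\succeq\gamma x$ for every core imputation $x$.
\end{definition}

This notion of approximation is taken from \cite{HAHS}. It implies that the smallest share is at least $\gamma$ times the best possible, and $\gamma=1$ gives the leximin core imputation. The \emph{leximax} point of a set is the one whose shares, sorted in descending order, are lexicographically smallest.

\subsection{The games}

In the \emph{MST game} we are given a connected undirected graph $G=(V,E)$ with nonnegative rational edge costs and a root $r$. The agents are $N=V\setminus\{r\}$. The cost $\val(S)$ is that of a minimum spanning tree of $G[S\cup\{r\}]$, or $\infty$ if this graph is disconnected.

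In the \emph{max-flow game} the agents are the arcs of a capacitated network. The profit $\val(S)$ is the maximum $s$-$t$ flow through the arcs of $S$.

In the \emph{$b$-matching game} the agents are the vertices of an edge-weighted bipartite graph with vertex capacities $b$. The profit $\val(S)$ is the maximum weight of a $b$-matching inside $S$, where an edge may be used several times.

Results marked $\dagger$ are proved in Appendix~\ref{app}.

\section{Describing the core by connected pieces of the tree}\label{sec:patch}

Consider an MST game on a complete graph $G$, and fix a minimum spanning tree $T$ rooted at $r$. For $v\in N$, let $T_v$ be the set of descendants of $v$, including $v$, and let $c_v$ be the cost of the edge from $v$ to its parent. Thus $\val(N)=c(N)$. Since $T$ is minimum,
\begin{equation}\label{eq:cut}
\text{every edge with exactly one end in $T_v$ costs at least $c_v$.}
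\end{equation}
An \emph{antichain} is a set of vertices none of which is an ancestor of another.

We describe a coalition by the set $X\subseteq N$ that it leaves out. Let $\partial X$ be the set of vertices outside $X$ whose parent is in $X$. Let $m(X)$ be the least cost of edges of $G-X$ that join up the components of the forest $T-X$.

Run Kruskal's algorithm, breaking ties in favor of $T$. On $G$ it selects $T$, so on $G-X$ it selects every edge of $T-X$. The \emph{saving} from leaving out $X$ is therefore
\[
\sigma(X):=\val(N)-\val(N\setminus X)=c(X)+c(\partial X)-m(X).
\]
An imputation $x$ is in the core if and only if $x(X)\ge\sigma(X)$ for all $X\subseteq N$.

\begin{definition}
A \emph{patch} is a nonempty set $X\subseteq N$ that is connected in $T$. Its \emph{top} is its vertex closest to $r$.
\end{definition}

A patch with top $a$ equals $T_a\setminus\bigcup_{w\in\partial X}T_w$. The map $X\mapsto\partial X$ is a bijection from the patches with top $a$ to the antichains, possibly empty, of proper descendants of $a$.

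\begin{definition}
The \emph{surplus} of $x\in\R^N$ at $v$ is $\varphi_v=x(T_v)-c(T_v)+c_v$. It is the money that $T_v$ has left after paying for the tree edges inside $T_v$.
\end{definition}

Every $\varphi\in\R^N$ is the surplus vector of exactly one $x$, and
\begin{equation}\label{eq:inverse}
x_v=\varphi_v-\sum_{u\text{ child of }v}(\varphi_u-c_u),
\qquad
x(N)-c(N)=\sum_{u\text{ child of }r}(\varphi_u-c_u).
\end{equation}
For a patch $X$ with top $a$ we have $x(X)=\varphi_a-c_a-\varphi(\partial X)+c(X)+c(\partial X)$. So the constraint $x(X)\ge\sigma(X)$ reads
\begin{equation}\label{eq:patch}
\varphi(\partial X)-\varphi_a\le m(X)-c_a.
\end{equation}
For $X=T_a$ this says $\varphi_a\ge c_a$.

We will compare values of $m$ one cost threshold at a time.

\begin{definition}
Let $X\subseteq N$ and $\theta\ge0$. Form a graph on $V\setminus X$ from the edges of $T-X$ and the edges of $G-X$ of cost at most $\theta$. Its components that do not contain $r$ are the \emph{$\theta$-clusters} of $X$, and $\kappa_\theta(X)$ is their number. A vertex $v\in N$ is \emph{$\theta$-closed} for $X$ if $T_v\setminus X$ is a union of $\theta$-clusters of $X$.
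\end{definition}

When Kruskal's algorithm joins up the components of $T-X$, it adds exactly $\kappa_\theta(X)$ edges of cost above $\theta$. Hence
\begin{equation}\label{eq:kruskal}
m(X)=\int_0^\infty\kappa_\theta(X)\,d\theta.
\end{equation}
The next lemma bounds the extra cost of repairing the pieces of $X$ one at a time.

\begin{lemma}\label{lem:split}
Let $X\subseteq N$ be partitioned into patches $X_1,\dots,X_p$ with tops $a_1,\dots,a_p$. Call $a_i$ a \emph{seam} if its parent is in $X$. Let $s(\theta)$ be the number of seams that are $\theta$-closed for $X$. Then
\[
\sum_{i=1}^p m(X_i)\le m(X)+\int_0^\infty s(\theta)\,d\theta.
\]
\end{lemma}

\begin{proof}
Fix $\theta$, and consider the pairs $(i,C)$ in which $C$ is a $\theta$-cluster of $X_i$. By \eqref{eq:kruskal} it suffices to show that there are at most $\kappa_\theta(X)+s(\theta)$ pairs.

In any pair, $C$ is a union of sets $T_w$ with $w\in\partial X_i$, so $C\subseteq T_{a_i}\setminus\{a_i\}$. The graph that defines the clusters of $X$ is a subgraph of the one for $X_i$. So $C\setminus X$ is a union of $\theta$-clusters of $X$.

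Let $K$ be a $\theta$-cluster of $X$. The pairs $(i,C)$ with $K\subseteq C$ have distinct tops $a_i$, all of them ancestors of every vertex of $K$. If there is such a pair, assign $K$ to the one whose top is deepest. At most $\kappa_\theta(X)$ pairs receive a cluster.

Suppose $(i,C)$ receives none, and choose $w\in\partial X_i$ with $T_w\subseteq C$. Any vertex of $T_w\setminus X$ lies in a $\theta$-cluster $K\subseteq C$ of $X$. This cluster was assigned to a pair $(j,C')$ in which $a_j$ is a proper descendant of $a_i$. Since $a_j\notin X_i$, we have $a_j\in T_{w'}$ for some $w'\in\partial X_i$. Then
\[
K\subseteq T_{a_j}\setminus\{a_j\}\subseteq T_{w'}\setminus\{w'\},
\]
and $w'=w$ because $K$ meets $T_w$.

Thus $T_w\setminus X$ is a union of $\theta$-clusters of $X$, none of which contains $w$. So $w$ is $\theta$-closed and $w\in X$. As $w\notin X_i$ and its parent is in $X_i$, it is a seam. Finally, $w$ determines $i$ through its parent, and then determines $C$. So at most $s(\theta)$ pairs receive no cluster.
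\end{proof}

\begin{lemma}[cf.\ \cite{GH84}]\label{lem:patch}
If $X_1,\dots,X_p$ are the components of $T[X]$, then $\sigma(X)\le\sum_i\sigma(X_i)$. Hence an imputation is in the core if and only if \eqref{eq:patch} holds for every patch.
\end{lemma}

\begin{proof}
There are no seams, so $\sum_i m(X_i)\le m(X)$. The sets $X_i$ partition $X$, and the sets $\partial X_i$ partition $\partial X$.
\end{proof}

\section{MST Game}

We first record two limits on what can be achieved. The proof of \cite[Theorem~6.1]{GGSV} shows that, for integer costs with $\val(N)=n$, it is NP-hard to decide whether the all-ones vector has a blocking coalition. If it has none, the max-min share in the core is $1$. If $S$ blocks, then $\val(S)\le|S|-1$, so the max-min share is at most $1-1/n$. Hence leximin has no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$. For leximax the obstacle is much larger.

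\begin{theorem}\label{thm:leximax}
${}^\dagger$ For every fixed $\epsilon\in(0,1)$, it is NP-hard to find a core imputation of an MST game whose largest share is within a factor $n^{1-\epsilon}$ of the minimum.
\end{theorem}

Every core imputation achieves the factor $n$. We now turn to the positive results. Fix an integer $h\ge1$ and put
\[
k=2^h,\qquad \gamma=\frac{h}{h+2}.
\]
The choice $h=\lceil2/\epsilon\rceil$ gives $1/\gamma\le1+\epsilon$ and $\gamma\ge1-\epsilon$. Running times count arithmetic operations, on numbers of polynomial length.

\subsection{High level ideas}

\begin{enumerate}
\item \textbf{Short constraints.} In \eqref{eq:patch}, keep at most $k$ of the terms $\varphi_w$ and replace each of the others by its lower bound $c_w$. Only $n^{O(k)}$ left-hand sides remain. The best right-hand side for each is given by a Steiner tree problem with at most $k$ terminals.
\item \textbf{Cutting long constraints.} A patch can be cut into pieces whose constraints are short. When these are added, the surpluses at the cuts cancel. For a good choice of cuts, the right-hand side grows by at most a factor $1/\gamma$.
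\item \textbf{Rounding.} Multiplying every surplus by $\gamma$ absorbs this factor. A surplus that falls below $c_v$ is reset to $c_v$, which is the value that the short constraints already assume for an omitted term.
\end{enumerate}

\subsection{LP relaxation of the core}

We first make the tree binary and the graph complete. Let $T$ be a minimum spanning tree of $G$. If an agent $v$ has $p\ge3$ children, attach to $v$ a zero-cost path of $p-2$ new agents, called \emph{copies} of $v$. Give each child $u$ a parent among $v$ and its copies, through an edge of cost $c_u$, so that each of these vertices has two children. Keep all old edges, and add every missing edge at cost $c(N)$.

Call the resulting graph $G'$. It has at most $2n$ agents. The new tree costs the same as the old one. It is minimum, because each non-tree edge costs at least as much as every edge on its tree path.

\begin{claim}\label{cl:binary}
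A core imputation of $G$, extended by zeros, is in the core of $G'$. A core imputation of $G'$ becomes one of $G$ when it is \emph{merged}, that is, when the shares of the copies of each $v$ are added to that of $v$.
\end{claim}

\begin{proof}
Let $x$ be an imputation of $G$, and suppose $S'$ blocks its extension. A minimum spanning tree for $S'$ costs less than $c(N)$, so it uses none of the edges added at that cost. Identifying copies with their originals turns it into a connected subgraph of $G$ that contains $r$. The agents $S$ of this subgraph satisfy $x(S)\ge x(S')>\val_{G'}(S')\ge\val_G(S)$, so $S$ blocks $x$.

For the second statement, a coalition $S$ together with all its copies costs at most $\val_G(S)$ in $G'$.
\end{proof}

We now work in $G'$, with the notation of Section~\ref{sec:patch}. For $a\in N$ and an antichain $B$ of proper descendants of $a$, define
\begin{equation}\label{eq:rho}
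\rho(a,B)=\min\bigl\{\,m(X)-c(\partial X\setminus B)-c_a \;:\; X\text{ is a patch with top }a\text{ and }B\subseteq\partial X\,\bigr\}.
\end{equation}
Let $Q_k$ be the set of imputations whose surplus vector satisfies
\begin{equation}\label{eq:lp}
\varphi(B)-\varphi_a\le\rho(a,B)\qquad\text{for all such pairs $(a,B)$ with }|B|\le k.
\end{equation}

\begin{claim}\label{cl:nu}
Let $X$ be a patch, let $B\subseteq\partial X$, and let $\nu_\theta$ be the number of $\theta$-clusters of $X$ that meet $B$. Then $\int_0^\infty\nu_\theta\,d\theta\le m(X)-c(\partial X\setminus B)$.
\end{claim}

\begin{proof}
If $z\in\partial X\setminus B$ and $c_z>\theta$, then by \eqref{eq:cut} the set $T_z$ is a $\theta$-cluster, and it misses $B$. So $\nu_\theta\le\kappa_\theta(X)-|\{z\in\partial X\setminus B:c_z>\theta\}|$. Integrate and use \eqref{eq:kruskal}.
\end{proof}

Taking $B=\emptyset$ gives $m(X)\ge c(\partial X)$, with equality for $X=T_a$. Hence $\rho(a,\emptyset)=-c_a$, and \eqref{eq:lp} includes the constraints $\varphi_a\ge c_a$.

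\begin{lemma}\label{lem:valid}
The core is contained in $Q_k$.
\end{lemma}

\begin{proof}
Let $X$ attain $\rho(a,B)$. Constraint \eqref{eq:lp} is the sum of \eqref{eq:patch} for $X$ and \eqref{eq:patch} for the patches $T_z$, $z\in\partial X\setminus B$.
\end{proof}

\subsection{Rounding to a core imputation}

The following lemma is the main step. It says that the short constraints nearly imply the long ones.

\begin{lemma}\label{lem:long}
Let $x\in Q_k$ have surplus vector $\varphi$. For every $a\in N$ and every nonempty antichain $B$ of proper descendants of $a$, of any size,
\[
\gamma\,\bigl(\varphi(B)-\varphi_a\bigr)\le\rho(a,B).
\]
\end{lemma}

\begin{proof}
Let $X$ attain $\rho(a,B)$. Call $v\in T_a$ a \emph{branch vertex} if it has two children and the subtrees of both meet $B$. All branch vertices lie in $X$. The \emph{level} of a branch vertex is the number of branch vertices among its proper ancestors.

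\emph{Cutting the patch.} For $j\in\{1,\dots,h\}$, let $C_j$ be the set of branch vertices whose level is positive and congruent to $j$ modulo $h$. Deleting their parent edges splits $X$ into patches $X_u$ with tops $u\in C_j\cup\{a\}$. The seams are exactly the vertices of $C_j$.

Put $B_u=\partial X_u\cap(B\cup C_j)$. The sets $B_u$ partition $B\cup C_j$, and the sets $\partial X_u\setminus B_u$ partition $\partial X\setminus B$. The paths from $u$ to different members of $B_u$ separate only at branch vertices, and a downward path in $X_u$ contains at most $h$ of these. So $|B_u|\le2^h=k$, and \eqref{eq:lp} applies to each pair $(u,B_u)$. Using $X_u$ in \eqref{eq:rho} and summing,
\begin{align}
\varphi(B)-\varphi_a=\sum_u\bigl(\varphi(B_u)-\varphi_u\bigr)
&\le\sum_u\bigl(m(X_u)-c(\partial X_u\setminus B_u)-c_u\bigr)\notag\\
&\le\sum_u m(X_u)-c(\partial X\setminus B)-c_a\notag\\
&\le\rho(a,B)+\int_0^\infty s_j(\theta)\,d\theta.\label{eq:offset}
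\end{align}
The last step is Lemma~\ref{lem:split}, with $s_j(\theta)$ the number of vertices of $C_j$ that are $\theta$-closed for $X$.

\emph{Bounding the loss.} Fix $\theta$. The $\nu_\theta$ clusters of $X$ that meet $B$ cut out $\nu_\theta$ disjoint nonempty subsets of $B$, which we call atoms. Consider the sets $B\cap T_v$, where $v$ ranges over the $\theta$-closed branch vertices of positive level. These are $\sum_j s_j(\theta)$ distinct sets. They form a laminar family, none of them equals $B$, and each is a nonempty union of atoms. A laminar family of nonempty sets on $\nu\ge1$ points has at most $2\nu-1$ members. Hence $\sum_j s_j(\theta)\le2\nu_\theta$, also when $\nu_\theta=0$.

Suppose $\theta<c_a$. By \eqref{eq:cut}, no vertex of $T_a\setminus X$ is in the component of the root, so the atoms cover $B$. We can then add $B$ to the family, and obtain $\sum_j s_j(\theta)\le2\nu_\theta-2$. With Claim~\ref{cl:nu}, this gives
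\[
\sum_{j=1}^h\int_0^\infty s_j(\theta)\,d\theta\le2\int_0^\infty\nu_\theta\,d\theta-2c_a\le2\rho(a,B).
\]
Averaging \eqref{eq:offset} over $j$ yields $\varphi(B)-\varphi_a\le(1+2/h)\,\rho(a,B)$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $x\in Q_k$ have surplus vector $\varphi$, and let $y$ be the vector with surpluses
\begin{equation}\label{eq:round}
\psi_v=\max\{c_v,\ \gamma\varphi_v\}.
\end{equation}
Then $y$ is a core imputation and $y\ge\gamma x$.
\end{lemma}

\begin{proof}
Since $\varphi_u\ge c_u\ge0$, every $u$ satisfies $0\le\psi_u-c_u\le\gamma(\varphi_u-c_u)$. By \eqref{eq:inverse},
\[
y_v\ge\gamma\varphi_v-\gamma\sum_{u\text{ child of }v}(\varphi_u-c_u)=\gamma x_v\ge0,
\qquad
0\le y(N)-c(N)\le\gamma\bigl(x(N)-c(N)\bigr)=0.
\]
So $y$ is an imputation and $y\ge\gamma x$.

By Lemma~\ref{lem:patch}, it remains to check \eqref{eq:patch} for $\psi$ and a patch $X$ with top $a$. Let $B=\{w\in\partial X:\gamma\varphi_w>c_w\}$, so that $\psi(\partial X)=\gamma\varphi(B)+c(\partial X\setminus B)$. If $B=\emptyset$, then
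\[
\psi(\partial X)-\psi_a\le c(\partial X)-c_a\le m(X)-c_a.
\]
Otherwise Lemma~\ref{lem:long} and \eqref{eq:rho} give
\[
\psi(\partial X)-\psi_a\le\gamma\bigl(\varphi(B)-\varphi_a\bigr)+c(\partial X\setminus B)\le\rho(a,B)+c(\partial X\setminus B)\le m(X)-c_a.\qedhere
\]
\end{proof}

\subsection{Computing the relaxation}

The minimum in \eqref{eq:rho} may range over exponentially many patches, even when $B$ is small.

\begin{lemma}\label{lem:coef}
The value $\rho(a,B)$ and a patch attaining it can be computed in time $3^{|B|}n^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume $B\ne\emptyset$. Let $U$ be the set of proper descendants $z$ of $a$ such that $T_z$ is disjoint from $T_w$ for all $w\in B$. Build a graph $H$ on $B\cup U\cup\{o\}$, in which a node $p\ne o$ stands for the set $T_p$ and $o$ stands for $V\setminus T_a$. Join $p$ and $q$ if their sets are disjoint. The length $\ell(p,q)$ is the least cost of an edge between these sets.

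For $Z\subseteq U$, let $H_Z$ be the subgraph induced by $B\cup Z\cup\{o\}$, and let $\mu(Z)$ be the length of its minimum spanning tree minus $c(Z)$. The patches in \eqref{eq:rho} are those with $\partial X=B\cup Z$ for an antichain $Z\subseteq U$. For these, $\mu(Z)=m(X)-c(Z)$. So $\rho(a,B)+c_a$ is the minimum of $\mu$ over antichains.

We show that the antichain condition can be dropped. Let $Z\subseteq U$ be arbitrary, and let $Z'$ consist of its members that have no proper ancestor in $Z$. Write $H_{Z,\theta}$ for $H_Z$ with only the edges of length at most $\theta$. By \eqref{eq:cut}, every $z\in Z$ with $c_z>\theta$ is isolated in $H_{Z,\theta}$. Call all other components \emph{ordinary}. As in \eqref{eq:kruskal},
\[
\mu(Z)=\int_0^\infty\bigl(\text{number of ordinary components of }H_{Z,\theta}\;-1\bigr)\,d\theta,
\]
and likewise for $Z'$.

Each ordinary component of $H_{Z',\theta}$ lies in an ordinary component of $H_{Z,\theta}$, and no two lie in the same one. To see the latter, take a path in $H_{Z,\theta}$ and replace each node of $Z$ by its ancestor in $Z'$. Consecutive nodes then either coincide or are adjacent in $H_{Z',\theta}$. Hence $\mu(Z')\le\mu(Z)$.

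It remains to minimize $\mu$ over all $Z\subseteq U$. Direct each edge of $H$ both ways, omitting arcs that leave $o$. Give the arc $(p,q)$ the cost $\ell(p,q)-c_p$, which is nonnegative by \eqref{eq:cut}. The cheapest tree directed towards $o$ with node set $B\cup Z\cup\{o\}$ costs $\mu(Z)-c(B)$. So we need a cheapest directed Steiner tree connecting $B$ to $o$.

The Dreyfus--Wagner recurrence \cite{DW} finds one in time $3^{|B|}n^{O(1)}$. With $D$ the shortest-path distance, the optimum is $F(o,B)$, where $F(p,\{w\})=D(w,p)$ and, for $|A|\ge2$,
\[
F(p,A)=\min_{q,\ \emptyset\ne A'\subsetneq A}\bigl\{F(q,A')+F(q,A\setminus A')+D(q,p)\bigr\}.\qedhere
\]
\end{proof}

We can now state the main theorem, for the original graph $G$.

\begin{theorem}\label{thm:main}
Given an MST game and an integer $h\ge1$, one can construct in time $n^{O(2^h)}$ a linear program whose feasible region projects onto a set $P_h$ of imputations, such that:
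\begin{enumerate}
\item the core is contained in $P_h$;
\item from any feasible solution with projection $x$, one can compute in time $O(n)$ a core imputation $y$ with $y_i\ge\frac{h}{h+2}\,x_i$ for every agent $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The program is $Q_k$ on $G'$, and the projection is merging. It has $n^{O(k)}$ constraints, whose right-hand sides are given by Lemma~\ref{lem:coef}. The two statements follow from Claim~\ref{cl:binary} together with Lemmas~\ref{lem:valid} and~\ref{lem:round}. Merging preserves the inequality $y\ge\gamma x$.
\end{proof}

\begin{corollary}\label{cor:main}
For every fixed $\epsilon>0$, each of the following can be done in polynomial time for the MST game.
\begin{enumerate}
\item Maximize $W$ over the core within a factor $1-\epsilon$. Here $W:\R_+^N\to\R_+$ is any monotone concave function whose maximum over an explicitly given polytope can be efficiently approximated within any fixed relative error. Examples are nonnegative linear functions, the sum of the $j$ smallest shares, and the geometric mean (the Nash objective).
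\item Find an imputation in the $(1+\epsilon)$-core that is at least as good, in the leximax order, as every core imputation.
\item Given an imputation, either find a blocking coalition or certify that the imputation is in the $(1+\epsilon)$-core.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, take $h=\lceil4/\epsilon\rceil$, maximize $W$ over $P_h$ within a factor $1-\epsilon/2$, and round the solution $x$ to $y$. Monotonicity, concavity and $W(0)\ge0$ give $W(y)\ge W(\gamma x)\ge\gamma W(x)$.

For the others take $h=\lceil2/\epsilon\rceil$. Every $x\in P_h$ satisfies $x(S)\le y(S)/\gamma\le(1+\epsilon)\val(S)$. So the leximax point of $P_h$ proves the second statement. It is found by a sequence of linear programs, as in \cite[Section~4]{GGSV}.

For the third, extend the imputation by zeros and test \eqref{eq:lp}. If all constraints hold, the imputation is in $P_h$. Otherwise \eqref{eq:patch} fails for one of the patches in the proof of Lemma~\ref{lem:valid}. The complement of that patch blocks in $G'$, and the proof of Claim~\ref{cl:binary} converts it into a blocking coalition of $G$.
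\end{proof}

\subsection{Combinatorial algorithm for the leximin objective}

We return to $G'$. Call a \emph{demand} vector $d\in\R_+^N$ \emph{feasible} if some $x\in Q_k$ has $x\ge d$. Each constraint in \eqref{eq:lp} bounds $\varphi_a$ from below by an increasing function of the surpluses at proper descendants of $a$. So does the requirement $x_a\ge d_a$. The least surpluses that meet these bounds can therefore be computed from the leaves upward:
\begin{equation}\label{eq:dp}
f_a=\max\Bigl\{\,d_a+\sum_{u\text{ child of }a}(f_u-c_u),\ \ \max_{|B|\le k}\bigl(f(B)-\rho(a,B)\bigr)\Bigr\}.
\end{equation}
Here $B$ ranges over antichains of proper descendants of $a$, including the empty one. Put $\Phi(d)=\sum_{u\text{ child of }r}(f_u-c_u)$.

\begin{claim}\label{cl:dp}
A demand vector $d$ is feasible if and only if $\Phi(d)\le0$, and then $f$ is the surplus vector of some $x\in Q_k$ with $x\ge d$. Moreover, $\Phi$ is the maximum of finitely many functions $d\mapsto d(A)-\beta$ with $A\subseteq N$. Evaluating \eqref{eq:dp} yields a pair $(A,\beta)$ that attains this maximum.
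\end{claim}

\begin{proof}
If $x\in Q_k$ and $x\ge d$, then $\varphi\ge f$ by induction from the leaves, so $\Phi(d)\le0$ by \eqref{eq:inverse}. Conversely, the vector $x$ with surpluses $f$ satisfies $x\ge d$ and \eqref{eq:lp}, and $x(N)-c(N)=\Phi(d)$. As $f_u\ge c_u$ for all $u$, the condition $\Phi(d)\le0$ forces $x(N)=c(N)$.

Each term in \eqref{eq:dp} is a constant, plus values $f_u$ from disjoint subtrees below $a$, plus possibly $d_a$. By induction, $f_a$ is a maximum of functions $d(A)-\beta$ with $A\subseteq T_a$. The same form follows for $\Phi$. Tracing back the maximizing terms gives $(A,\beta)$.
\end{proof}

The algorithm raises the demands of the original agents together, and fixes each one when it can rise no further. It finds each level by the discrete Newton method \cite{Dink}.

\begin{tcolorbox}[colback=white]
\textbf{Finding an approximately leximin core imputation of an MST game}\\
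\textbf{Input:} an MST game and an integer $h\ge1$.
\begin{enumerate}
\item \textbf{Initialization:} Build $G'$ and compute $\rho(a,B)$ for all pairs with $|B|\le k$. Set $d\leftarrow0$, and let \textsc{Free} be the set of original agents.
\item \textbf{While} $\textsc{Free}\ne\emptyset$ \textbf{do:}
\begin{enumerate}
\item Give every agent of \textsc{Free} the demand $\lambda=c(N)+1$.
\item \textbf{While} $\Phi(d)>0$: find $(A,\beta)$ as in Claim~\ref{cl:dp}, and lower the common demand $\lambda$ on \textsc{Free} until $d(A)=\beta$.
\item Remove the members of the last set $A$ from \textsc{Free}.
\end{enumerate}
\item \textbf{Output:} Compute $f$ for the final $d$, round it by \eqref{eq:round}, and merge the resulting imputation.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:leximin}
The algorithm runs in time $n^{O(2^h)}$ and returns a core imputation that is $\frac{h}{h+2}$-approximately leximin.
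\end{theorem}

\begin{proof}
The vector $d=0$ is feasible, since $Q_k$ contains the nonempty core. Consider a phase of step 2 that starts from a feasible $d$. After step 2(a), $d$ is infeasible. Every inequality $d(A)\le\beta$ found in step 2(b) holds for all feasible vectors. Hence $A$ meets \textsc{Free}, and $\lambda$ never drops below its largest feasible value.

Let $(A,\beta)$ and $(A',\beta')$ be found in consecutive iterations. At the earlier value of $\lambda$ we have $d(A)-\beta\ge d(A')-\beta'$. At the later, smaller value we have $d(A)-\beta=0<d(A')-\beta'$. So $|A'\cap\textsc{Free}|<|A\cap\textsc{Free}|$. Step 2(b) therefore ends within $n$ iterations, at the largest feasible $\lambda$.

Each phase fixes an agent, so $\Phi$ is evaluated $O(n^2)$ times. Each value of $\lambda$ is a signed sum of edge costs and previously fixed demands, divided by an integer at most $n$. So all numbers have polynomial length.

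Let $d^*$ be leximin, on the original agents, among the feasible vectors that vanish on copies. Suppose $d^*$ agrees with $d$ on the agents fixed before some phase. At the end of step 2(b), $d^*$ is at least $\lambda$ on \textsc{Free}, since otherwise the current $d$ would be strictly better. Then $d^*(A)\le\beta=d(A)$ forces $d^*$ to equal $\lambda$ on $A\cap\textsc{Free}$. By induction, the final $d$ equals $d^*$.

Every core imputation $x$ of $G$, extended by zeros, is feasible, so $d\succeq x$ on the original agents. By Claim~\ref{cl:dp}, Lemma~\ref{lem:round} and Claim~\ref{cl:binary}, the output $y$ is in the core and $y\ge\gamma d$. Hence $y\succeq\gamma x$.
\end{proof}

\subsection{Maximizing shareable costs}\label{sec:almost}

Lemma~\ref{lem:patch} alone is enough to improve the factor $2$ of \cite{ZLUW}. As in that paper, the input graph is complete. We do not modify it here.

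\begin{theorem}
For an MST game with $n\ge2$, the problem of maximizing $x(N)$ subject to $x\ge0$ and $x(S)\le\val(S)$ for all $S\subsetneq N$ has a polynomial-time approximation scheme.
\end{theorem}

\begin{proof}
Put $\Delta=x(N)-\val(N)$. Bird's rule is feasible, so we may require $\Delta\ge0$. The constraints read $x(X)\ge\sigma(X)+\Delta$ for all nonempty $X\subseteq N$. By Lemma~\ref{lem:patch}, those for patches suffice.

If fewer than $1/\epsilon$ agents are leaves of $T$, every antichain has fewer than $1/\epsilon$ members. There are then $n^{O(1/\epsilon)}$ patches, and we solve the LP exactly. Otherwise, each leaf $v$ has $x_v\ge\sigma(\{v\})+\Delta\ge\Delta$, so $\Delta\le\epsilon\,x(N)$. Bird's rule is then a $(1-\epsilon)$-approximation.
\end{proof}

\section{Max-flow Game and \texorpdfstring{$b$}{b}-Matching Game}

Theorem~\ref{thm:leximin} has no analogue in the two profit games, even for very simple graphs.

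\begin{theorem}\label{thm:profit}
${}^\dagger$ For the max-flow game and for the bipartite $b$-matching game, with capacities in binary, it is NP-hard to distinguish the following two cases:
\begin{enumerate}
\item some agent receives $0$ in every core imputation;
\item some core imputation gives every agent at least $1/2$.
\end{enumerate}
Hence, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a $\gamma$-approximately leximin core imputation for any $\gamma>0$, even one that depends on the instance.
\end{theorem}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:leximax}}

We adapt the layered graph of \cite{FKFH}. Take a \textsc{Set Cover} instance with elements $e_1,\dots,e_p$, sets $F_1,\dots,F_q$ that together cover them, and an integer $M$ with $2\le M\le q+1$. It is NP-hard to decide whether there is a \emph{small cover}, meaning one with fewer than $M$ sets.

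The graph has vertices $r$, $g$ and $a$, the elements $e_i$, and vertices $u_j,t_j$ for each set $F_j$. Its edges are:
\begin{itemize}
\item $rg$, of cost $(p-1)M$;
\item $u_jt_j$, of cost $1$, and $au_j$, of cost $M-1$, for all $j$;
\item $ga$, all $gu_j$, all $gt_j$, and $u_je_i$ for $e_i\in F_j$, each of cost $M$.
\end{itemize}
Call the $e_i$ and the $t_j$ \emph{terminals}.

Let $S$ be a nonempty coalition of finite cost, so that $g\in S$. Let $\tau$ be its number of terminals, let $J=\{j:u_j\in S\}$, and let $J_0=\{j\in J:t_j\notin S\}$. Apart from $rg$, the edges of cost below $M$ form a forest. A minimum spanning tree for $S$ takes $rg$ and all edges of this forest inside $S$, and is completed by edges of cost $M$. Counting them gives
\begin{equation}\label{eq:gadget}
\val(S)=(p-1)M+\tau M+(M-1)|J_0|+
\begin{cases}M&\text{if }a\in S,\\ |J|&\text{if }a\notin S.\end{cases}
\end{equation}
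In particular, $\val(N)=(2p+q)M$.

Suppose there is no small cover. Charge $2M$ to each $e_i$, $M$ to each $t_j$, and nothing to the others. This is an imputation. A coalition that misses an element pays at most $\tau M+(p-1)M$, which is at most its cost. A coalition that contains all elements pays $\tau M+pM$. If its cost is finite, then $J$ is a cover, so $|J|\ge M$, and \eqref{eq:gadget} is again at least the payment. So this imputation is in the core.

Suppose instead that $J$ is a small cover, and let $X=\{a\}\cup\{u_j:j\notin J\}$. By \eqref{eq:gadget}, $\val(N\setminus X)\le\val(N)-1$. So every core imputation has $x(X)\ge1$, and some share is at least $1/(q+1)$.

Finally, attach $L-1$ new leaves to each terminal by zero-cost edges. A coalition of finite cost that contains a leaf also contains its terminal, and the leaves do not change its cost. If there is no small cover, divide each terminal's charge equally between it and its leaves. This gives a core imputation with largest share $2M/L$. If there is a small cover, the lower bound $1/(q+1)$ still holds.

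The new game has $n\le2L(p+q+1)$ agents. Choose $L$, polynomial in the input size, with $L^\epsilon>4M(q+1)(p+q+1)$. Then $n^{1-\epsilon}\cdot2M/L<1/(q+1)$, so an $n^{1-\epsilon}$-approximation distinguishes the two cases. \qed

\subsection{Proof of Theorem~\ref{thm:profit}}

Suppose the agents are divided into a left and a right side, and each has a positive integer size. Let $\val(S)$ be the smaller of the total left size and the total right size in $S$. This is the $b$-matching game on a complete bipartite graph with unit weights and the sizes as capacities.

It is also a max-flow game. The left agents are parallel arcs from $s$ to a middle vertex, and the right agents are parallel arcs from there to $t$. Parallel arcs can be avoided by subdividing every arc once. Core imputations carry over by adding the shares of the two halves, or by splitting a share equally between them. Doubling all capacities then restores the bound $1/2$.

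We reduce from \textsc{Partition}. Let $w_1,\dots,w_p$ be positive integers with sum $2W$. After scaling, $W$ and all $w_i$ are multiples of $10$. The left agents are $1,\dots,p$, with sizes $w_i$, and an agent $u$ of size $1$. The right agents are $g_1$, $g_2$ and $z$, with sizes $W+1$, $W-1$ and $2$. So $\val(N)=2W+1$.

Suppose some $I\subseteq[p]=\{1,\dots,p\}$ has $w(I)=W$. The coalitions
\[
I\cup\{u,g_1\},\qquad([p]\setminus I)\cup\{u,g_2,z\},\qquad[p]\cup\{g_1,g_2\}
\]
have values $W+1$, $W+1$ and $2W$, which sum to $2\val(N)$. Together they contain $z$ once and every other agent twice. Adding their core constraints gives $2\val(N)-x_z\ge2\val(N)$. So $x_z=0$ in every core imputation.

Suppose there is no such $I$. Put $x_i=w_i/2$ for $i\in[p]$, $x_{g_1}=x_{g_2}=W/2$, and $x_u=x_z=1/2$. This is an imputation with all shares at least $1/2$. For a coalition $S$, let $\alpha=w(S\cap[p])$ and $\beta=W\,|S\cap\{g_1,g_2\}|$.

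If $\alpha\ne\beta$, they differ by at least $10$, so
\[
x(S)\ge\frac{\alpha+\beta}{2}\ge\min\{\alpha,\beta\}+5>\min\{\alpha+1,\ \beta+3\}\ge\val(S).
\]
If $\alpha=\beta$, then $\beta\ne W$, so $S$ contains both or neither of $g_1$ and $g_2$. Then $\val(S)=\alpha+1$ if $S$ contains both $u$ and $z$, and $\val(S)=\alpha$ otherwise. In either case $x(S)\ge\val(S)$. Hence $x$ is in the core. \qed

\end{document}
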